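# The Optimal Detection Delay of Random Sub-Channeling in OFDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wunder, Flinth and Groß showed that an OFDM random access channel with $n$ sub-carriers, split at random into sub-channels, can detect on the order of $n/k_s^2$ users with $k_s$-tap channels. Their guarantee loses a factor $\log n$ if the split is not redrawn in every time-slot. We determine how many time-slots this scheme needs as a function of the number $u$ of users. For noise no stronger than the interference, we prove three results. i) $O((1+k_su/n)^2\log(n/\epsilon))$ slots suffice for failure probability $\epsilon$. The load $u/n$ may grow polynomially in $n$. ii) With wide enough sub-channels, a single fixed split achieves the same delay. iii) At bounded signal-to-noise ratio, no detector can improve this delay by more than a constant factor for worst-case channels. The lower bound holds for every symmetric unit-modulus modulation, including BPSK and QPSK. Its proof combines an entropy estimate for discrete interference with a convolution inequality.

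## I. Introduction

Compressive random access identifies active devices from a superposition of non-orthogonal pilots. When many observations share one support, second-order statistics can identify more users than a single observation has dimensions. For a fixed random pilot matrix with $m$ rows, Pal and Vaidyanathan [2] obtained identifiability of order $m^2$ users. Fengler et al. [3] gave a robust version, up to a squared logarithm.

For matrices redrawn in every observation, the sharpest results we know are those of Ramesh, Murthy and Tyagi [4], [5]. They show that order $(k/m)^2\log d$ observations are necessary and sufficient to find a support of size $k$ in dimension $d$, when $2m<k\le d/2$. Their matrices have independent entries, and their upper bounds need $m\ge\log^2k$ or $m\gtrsim\log d$. Their lower bound is computed for Gaussian signals, so it does not apply to a prescribed constellation.

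Wunder, Flinth and Groß [1] proposed a scheme with DFT pilots, multipath channels and unit-modulus data. Their main theorem bounds the load by a freely chosen constant over $k_s^2$. It does not quantify how the delay grows with the load, and it has no converse. We keep their transmission scheme and settle both questions. Table I compares the guarantees. There $r$ is the number of pilots per sub-channel, $s$ is the channel length, and the noise variance obeys $\sigma^2\lesssim u$, which includes the noise levels allowed in [1].

| | Number of users | Number of time-slots |
|---|---|---|
| [1], redrawn split | $u\lesssim n/k_s^2$ | $t/\log^4(tn)\gtrsim(\log r+k_s\log s)^2$ |
| [1], fixed split | $u\lesssim n/(k_s^2\log n)$ | $t/\log^2t\gtrsim(\log r+k_s\log s)^2$ |
| Theorem 2, redrawn split | up to order $n^2/s$ | $t\gtrsim(1+k_su/n)^2\log(rs/\epsilon)$ |
| Theorem 2, fixed split | up to order $n^{3/2}/(k_s\sqrt s\log(n/\epsilon))$ | the same |
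| Theorem 3, any detector | as stated there | needs $t\gtrsim(1+k_su/n)^2\log(r/\epsilon)$ |

*Table I. Detection guarantees, for suitable sub-channel widths.*

The quadratic law is the one found in [4] for the Gaussian model. Our upper bound establishes it for subsampled DFT matrices, with as few as two measurements per slot. The main novelty is the converse. A receiver may exploit the finite alphabet of the interference, whose law is a mixture with exponentially many components. We show that this gains at most a constant factor, uniformly in the sub-channel width.

Section II describes the model and the detector, and Section III bounds the sub-channel load. Section IV states the main results and proves the upper bound. Section V proves the lower bound. Technical proofs are in the appendix.

## II. Model description

We use the model of [1]. Write $[n]=\{0,\dots,n-1\}$, $\omega=e^{2\pi\iota/n}$ and $\hat g(p)=\sum_qg(q)\omega^{-pq}$. Logarithms are natural.

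In each slot, the $n$ sub-carriers are partitioned uniformly at random into $c=n/m$ sub-channels of size $m$. The pattern is *fixed* if one partition serves all slots, and *hopping* if the partitions are independent. The receiver knows the pattern.

Each sub-channel has $r$ pilots, where $rs\le n$. Each of the $u$ users independently picks a uniform sub-channel and a uniform pilot $\ell_k\in[r]$, and keeps them. User $k$ has a channel impulse response (CIR) $\mathbf h_k'\in\mathbb C^s$. It sends the symbol $1$ in slot $0$ and data $d_k^i$ in slots $i=1,\dots,t$. The patterns, the choices, the data and the noise are independent. We abbreviate

$$\alpha=\frac un,\qquad \Lambda=\frac{k_su}{n},\qquad \nu=\frac{\sigma^2}{n}.$$

### A. Proxy measurement model

Fix a sub-channel, with sub-carriers $\mathcal B^i$ in slot $i$. Sums over $k$ run over its users. Let $\mathbf g_k\in\mathbb C^n$ be $\mathbf h_k'$ placed in the block $I_{\ell_k}$, where $I_\ell=\ell s+[s]$. As derived in [1, Sec. II-A], the receiver observes

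$$b^i(p)=\frac1{\sqrt m}\sum_kd_k^i\,\hat g_k(p)+z^i(p),\qquad p\in\mathcal B^i,\tag{1}$$

with independent noise $z^i(p)\sim\mathcal{CN}(0,\nu)$. Equivalently, $\mathbf b^i=\mathbf A^i\sum_kd^i_k\mathbf g_k+\mathbf z^i$, where $A^i_{pq}=m^{-1/2}\omega^{-pq}$.

The task is to find the set $\mathcal S\subseteq[r]$ of pilots chosen by at least one active user. We denote the power at tap $q$ and the total power by

$$\gamma_q=\sum_k|g_k(q)|^2,\qquad\Gamma=\sum_q\gamma_q .$$

### B. A detection algorithm

The algorithm has an integer parameter $G\ge1$.

1. For each data slot $i$ and each $q\in[rs]$, compute
$$T_q^i=\frac{m\,|((\mathbf A^i)^*\mathbf b^i)_q|^2-\|\mathbf b^i\|^2}{m-1}.$$
2. Form $G$ disjoint groups of $\lfloor t/G\rfloor$ slots. Let $\hat\gamma_q$ be a median of the $G$ group averages of $T_q^i$.
3. Put $\ell$ into $\hat{\mathcal S}$ if the $k_s$ largest values $\hat\gamma_q$, $q\in I_\ell$, sum to more than $1/3$.

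For $G=1$ this is the hierarchical thresholding step of [1], with no cap on the number of blocks and with the threshold $\vartheta=\frac{t(m-1)}{3m}+\frac{k_s}m\sum_i\|\mathbf b^i\|^2$. This threshold needs neither the load nor the noise level. The centering in step 1 is of the kind used in [3], and step 2 is the classical median-of-means estimator [6].

## III. Sparsity capture effect

We need only the following elementary form of the effect described in [1].

**Proposition 1.** *Let $x>0$. A given sub-channel has more than $2\alpha m+2x$ users with probability at most $e^{-x}$. A given pilot has more than $2\alpha m/r+2x$ users with probability at most $e^{-x}$.*

*Proof.* A binomial variable $K$ with mean $\lambda$ has $\mathbb E2^K\le e^\lambda$. Markov's inequality gives $\mathbb P(K>2\lambda+2x)\le e^\lambda4^{-\lambda-x}\le e^{-x}$. ∎

Our detection guarantees hold whether or not users collide. A given user shares its pilot with probability at most $\alpha m/r$, and a given sub-channel contains a collision with probability at most $(\alpha m)^2/(2r)$.

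## IV. Detection analysis – Main result

The assumptions are those of [1].

> **Assumption 1.** The data $d_k^i$, $i\ge1$, are i.i.d., centered and of modulus one.
>
> **Assumption 2.** Each CIR is either zero (an inactive user) or $k_s$-sparse with $\frac34\le\|\mathbf h_k'\|^2\le\frac54$. Here $k_s\le s$.

A detector is any function of all received signals and patterns. It is *$\epsilon$-reliable* if it returns $\mathcal S$ with probability at least $1-\epsilon$ for every family of CIRs satisfying Assumption 2. Throughout, $0<\epsilon\le1/50$ and $L=\log(rs/\epsilon)$.

**Theorem 2 (Achievability).** *There are absolute constants $C_1\ge4$ and $C_2$ with the following property. Let $2\le m\le n/(C_1(1+\Lambda))$, and suppose that one of the following holds.*

*(a) The pattern is hopping, $G=\lceil16L\rceil$, and $m\ge k_sL/(1+\Lambda)$.*

*(b) The pattern is fixed (put $N=1$) or hopping (put $N=t$), $G=1$, $\alpha m\le r$, and*
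$$m\ge C_1k_s(1+\Lambda)\big(L+\log(mN)\big)^2 .$$

*Then the algorithm is $\epsilon$-reliable as soon as*
$$t\ge C_2\,(1+\Lambda+k_s\nu)^2\,L .$$

**Theorem 3 (Converse).** *For every $\nu_0>0$ there is $c_0>0$ with the following property. Suppose that $d^i_k$ and $-d^i_k$ have the same law, and that*
$$rs=n,\qquad\nu\ge\nu_0,\qquad m\ge k_s,\qquad 2\le\alpha m\le \frac r{8k_s}.$$
*If an $\epsilon$-reliable detector exists, for the fixed or the hopping pattern, then*
$$t\ge c_0\,(1+\Lambda+\nu)^2\Big(\log\frac r\epsilon-\frac2\nu-2\Big).$$

The choice $r=n/s$ is the one made in the experiments of [1]. Let $t^*$ be the least $t$ for which an $\epsilon$-reliable detector exists.

**Corollary 4 (Optimal delay).** *Let the data law be symmetric. Suppose $rs=n$, $s\le\sqrt n$, $u\ge n$, $\nu_0n\le\sigma^2\le u$ and $m\le r/(2C_1\Lambda)$. For the hopping pattern assume $m\ge\max\{2,k_s,L/\alpha\}$. For the fixed pattern assume $m\ge2C_1k_s\Lambda(L+\log m)^2$. Then, for $n\ge n_0(\nu_0)$,*
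$$t^*\asymp\Big(\frac{k_su}{n}\Big)^2\log\frac n\epsilon ,$$
*with constants depending only on $\nu_0$.*

*Proof.* Both theorems apply. Moreover $\Lambda\ge1$, $k_s\nu\le\Lambda$ and $\log(r/\epsilon)\ge\frac12\log(n/\epsilon)$. ∎

**Remark 5.** The hypotheses of the main theorem of [1] imply $1+\Lambda+k_s\nu\lesssim1$ and $1/\epsilon\lesssim r$. For large $n$, a width of order $k_sL$ (hopping) or $k_sL^2$ (fixed) is then admissible in Theorem 2, and $t\gtrsim\log r+\log s$ suffices in both cases.

The guarantee of [1] also concerns a single sub-channel. Replacing $\epsilon$ by $\epsilon/c$ in Theorem 2 classifies all pilots of all sub-channels simultaneously, with $L\le2\log(n/\epsilon)$.

### A. A proof sketch

A coherence argument asks for the interference at each tap to be small, and this limits the load. We let the interference be large. Its mean is nearly the same at every tap, and step 1 subtracts it. What remains is an almost unbiased estimate of $\gamma_q$ whose standard deviation is of order $\gamma_q+\Gamma/m+\nu$. Averaging over time must reduce the error to a fraction of $\gamma_q+1/k_s$. For a fixed pattern we must also show that the bias is small for one typical draw of $\mathcal B$.

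### B. Auxiliary results

In this subsection the users' choices are fixed, and we consider one data slot. For a unit vector $\mathbf a\in\mathbb C^n$, put

$$f(p)=\sqrt m\,b(p)\overline{\hat a(p)},\qquad T_{\mathbf a}=\frac1{m(m-1)}\sum_{p\ne p'\in\mathcal B}f(p)\overline{f(p')},\qquad\gamma_{\mathbf a}=\sum_k|\mathbf a^*\mathbf g_k|^2 .$$

For the $q$-th standard basis vector, $T_{\mathbf a}=T_q$ and $\gamma_{\mathbf a}=\gamma_q$.

**Lemma 6.** *For $2\le m\le n$, with expectations over the pattern, the data and the noise,*
$$|\mathbb ET_{\mathbf a}-\gamma_{\mathbf a}|\le\frac{\|\mathbf a\|_1^2\,\Gamma}{n-1},\qquad(\mathbb ET_{\mathbf a}^2)^{1/2}\le13\Big(\gamma_{\mathbf a}+\frac{\|\mathbf a\|_1^2\,\Gamma}m+\nu\Big).$$

**Lemma 7.** *Let $x\ge1$ and $y=(1+\Lambda)x^2/m$. Suppose that $k_sy\le1/3$, that $k_s\Gamma\le8(1+\Lambda)m$, and that $\sum_{q\in I_\ell}\gamma_q\le5x$ for all $\ell$. Fix $q$ and let $\tau_q=\mathbb E[T_q\mid\mathcal B]$. With probability at least $1-Cme^{-x}$ over $\mathcal B$,*
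$$\Big|\frac{m-1}m\tau_q-\gamma_q\Big|\le\frac{3\Gamma}n+C\sqrt{k_sy}\,\Big(\gamma_q+\frac1{k_s}\Big),\qquad\mathbb E[\|\mathbf b\|^2\mid\mathcal B]\le2\Gamma+m\nu ,$$
*where $C$ is an absolute constant.*

The proofs are in Appendices B and C.

### C. Proof of Theorem 2

It suffices to show that, with probability at least $1-\epsilon$,

$$|\hat\gamma_q-\gamma_q|\le\tfrac18\big(\gamma_q+\tfrac1{k_s}\big)\quad\text{for all }q\in[rs].\tag{2}$$

Indeed, an idle pilot then has a score of at most $1/8$ in step 3. An occupied pilot has $k_s$ taps of total power at least $3/4$, so its score is at least $\frac78\cdot\frac34-\frac18>\frac13$.

Put $\Theta=1+\Lambda+k_s\nu$. In both cases $k_sL\le(1+\Lambda)m$. By Proposition 1, outside an event of probability $e^{-2L}\le\epsilon/50$, the sub-channel has at most $2\alpha m+4L$ users. Then

$$k_s\Gamma\le8(1+\Lambda)m\le8n/C_1.\tag{3}$$

We condition on choices of the users that satisfy (3).

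*Case (a).* For each $q$, the $T_q^i$ are i.i.d. By Lemma 6 and (3), their bias is at most $1/(16k_s)$ if $C_1$ is large, and their standard deviation is at most $C\Theta(\gamma_q+1/k_s)$. If $C_2$ is large, Chebyshev's inequality shows that each group average obeys the bound in (2) with probability at least $3/4$. By Hoeffding's inequality, the median violates it with probability at most $e^{-G/8}\le e^{-2L}$. A union bound over the $rs$ taps proves (2).

*Case (b).* Put $x=2(L+\log(mN))$, so that $k_sy\le4/C_1$. Since $\alpha m\le r$, Proposition 1 shows that every pilot has at most $2+2x\le4x$ users, except with probability $re^{-x}\le\epsilon/50$. We condition on this too.

Apply Lemma 7 to all $rs$ taps and all $N$ patterns. As $m\ge C_1$, the total failure probability is $CrsNme^{-x}\le\epsilon/4$ for large $C_1$. Outside this event, again for large $C_1$, every slot and tap satisfy

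$$|\tau_q-\gamma_q|\le\tfrac1{16}\big(\gamma_q+\tfrac1{k_s}\big),\qquad\tfrac1m\mathbb E[\|\mathbf b\|^2\mid\mathcal B]\le16\,\Theta/k_s .$$

Now condition on such patterns. The slots are then independent. Each of $(\mathbf A^*\mathbf b)_q$ and $b(p)$ is a linear combination of the data plus a Gaussian. By Hoeffding's lemma, its squared modulus has subexponential norm at most a constant times its mean. Since $m\,\mathbb E|(\mathbf A^*\mathbf b)_q|^2=(m-1)\tau_q+\mathbb E\|\mathbf b\|^2$, we get

$$\|T^i_q\|_{\psi_1}\lesssim|\tau_q|+\tfrac1m\mathbb E\|\mathbf b\|^2\lesssim\Theta\big(\gamma_q+\tfrac1{k_s}\big).$$

By Bernstein's inequality (A2) in Appendix A, $\hat\gamma_q$ deviates from its mean by more than $\frac1{16}(\gamma_q+1/k_s)$ with probability at most $2e^{-t/(C\Theta^2)}$. This is at most $e^{-2L}$ for large $C_2$, and a union bound proves (2). ∎

At high noise levels, a slower detector removes the factor $k_s$ in front of $\nu$.

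**Proposition 8.** *Let the pattern be hopping, with $m$ as in Theorem 2(a), and put $L'=\log(r/\epsilon)+k_s\log(es/k_s)$. An $\epsilon$-reliable detector exists if $t\ge C(1+\Lambda+\nu)^2L'$, where $C$ is an absolute constant.*

*Proof.* In each block, take a $\frac12$-net of the $k_s$-sparse unit vectors, consisting of at most $\binom s{k_s}25^{k_s}$ such vectors. Each has $\|\mathbf a\|_1^2\le k_s$. Repeat case (a) for the statistics $T_{\mathbf a}$, with $G$ a large multiple of $L'$. This gives $|\hat\gamma_{\mathbf a}-\gamma_{\mathbf a}|\le\frac18(\gamma_{\mathbf a}+1)$ at all net points.

In an idle block, all estimates are at most $1/8$. An occupied block has a net point with $\gamma_{\mathbf a}\ge\frac34(\frac78)^2>\frac12$, whose estimate exceeds $5/16$. Thresholding at $1/4$ therefore recovers $\mathcal S$. ∎

When $k_s\log(es/k_s)\lesssim\log(r/\epsilon)$ and $r/\epsilon$ is large, this matches Theorem 3 at every noise level $\nu\ge\nu_0$.

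## V. Converse analysis

We show that one slot contributes divergence $O(\Lambda^{-2})$ to the test of whether a given user is present. First, an entropy count shows that the law of the interference changes by $O(\Lambda^{-1})$, in triangular discrimination, when it is shifted by the user's signature. Second, a symmetric symbol acts as a second difference, which allows us to square this bound.

Bounding second-order smoothness of a convolution by a product of first-order quantities is known for total variation [7] and for Fisher information [8]. We need a version for relative entropy.

### A. Auxiliary results

For densities $f,g$, let $D(f\|g)$ be the relative entropy, and put

$$H^2(f,g)=\int(\sqrt f-\sqrt g)^2,\qquad\Delta(f,g)=\int\frac{(f-g)^2}{f+g}.$$

Recall that $H^2\le D$ and $\Delta\le2H^2$. Write $S_{\mathbf x}f=f(\cdot-\mathbf x)$ and $\tilde f=\frac12(S_{\mathbf x}f+S_{-\mathbf x}f)$.

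If $f$ is the density of a vector with an independent $\mathcal{CN}(0,\nu\mathbf I)$ summand, then

$$D(\tilde f\|f)\le\log\int\frac{\tilde f^2}f\le\log\cosh\frac{2\|\mathbf x\|^2}\nu\le\min\Big\{\frac{2\|\mathbf x\|^2}\nu,\frac{2\|\mathbf x\|^4}{\nu^2}\Big\}.\tag{4}$$

The middle inequality is an equality for the Gaussian itself, and follows in general by data processing.

**Lemma 9.** *Let $f=f_1*f_2*f_3$ for positive densities $f_j$. Put $\Delta_j=\Delta(S_{\mathbf x}f_j,f_j)$ and $Q=\log\int\tilde f^2/f$. Then*
$$D(\tilde f\|f)\le7\Delta_1\Delta_2+58\,(3+Q)\,(\Delta_1\Delta_2\Delta_3)^{2/3}.$$

*Proof.* Note that $\Delta_j$ is unchanged when $\mathbf x$ is replaced by $-\mathbf x$. Let $a_1^\pm=S_{\mathbf x}f_1\pm f_1$ and $a_2^\pm=S_{-\mathbf x}f_2\pm f_2$. Then $a_1^\pm*a_2^\pm*f_3=2(f\pm\tilde f)$. By Cauchy–Schwarz, pointwise,

$$(a_1^-*a_2^-*f_3)^2\le\Big(\frac{(a_1^-)^2}{a_1^+}*\frac{(a_2^-)^2}{a_2^+}*f_3\Big)\,(a_1^+*a_2^+*f_3).$$

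Dividing by the last factor and integrating gives

$$\Delta(\tilde f,f)\le\tfrac12\Delta_1\Delta_2.\tag{5}$$

Next we bound the mass $\beta=\int_F\tilde f$ of the set $F=\{\tilde f>12f\}$. Let $Y_j\sim f_j$ be independent, with sum $Y$. Put $A_j=\{\mathbf y:f_j(\mathbf y)>2f_j(\mathbf y+\mathbf x)\}$. On $A_j$, the integrand of $\Delta(S_{-\mathbf x}f_j,f_j)$ is at least $f_j/6$. Hence $\mathbb P(Y_j\in A_j)\le6\Delta_j$.

Off $A_j$ we have $f_j(\mathbf y)\le2f_j(\mathbf y+\mathbf x)$, so a change of variables gives

$$\mathbb P(Y+\mathbf x\in F,\ Y_j\notin A_j)\le2\,\mathbb P(Y\in F).$$

Sum over $j$ and add the probability that $Y_j\in A_j$ for all $j$. This yields

$$\mathbb P(Y+\mathbf x\in F)\le6\,\mathbb P(Y\in F)+216\,\Delta_1\Delta_2\Delta_3 .$$

The same bound holds for $-\mathbf x$. Since $\mathbb P(Y\in F)\le\beta/12$, we obtain $\beta\le432\,\Delta_1\Delta_2\Delta_3$.

Finally, write $D(\tilde f\|f)=\int(\tilde f\log(\tilde f/f)-\tilde f+f)$. Off $F$, the integrand is at most $(\tilde f-f)^2/f\le13(\tilde f-f)^2/(\tilde f+f)$, and (5) applies. By Jensen's inequality, the integral over $F$ is at most

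$$\int_F\tilde f\log\frac{\tilde f}f\le\beta\log\frac{e^Q}\beta\le(Q+3)\beta^{2/3}.$$

Adding the two parts proves the lemma. ∎

From now on, $d,d',d_k$ are independent symbols with the given symmetric law. The next lemma is a low-SNR form of the Gaussian-metric bound for non-Gaussian noise (compare [9]). It is proved in Appendix D.

**Lemma 10.** *Let $W$ be circularly symmetric and independent of $d$, with $\mathbb E|W|^2=1$ and $\mathbb E|W|^4\le3$. For $0\le\rho\le1$,*
$$I(d;\sqrt\rho\,d+W)\ge\rho-130\rho^2 .$$

Fix $\mathcal B$. Let $\mathcal G$ be the compact group of matrices

$$U=\theta\,\mathrm{diag}(e^{-2\pi\iota p\ell/r})_{p\in\mathcal B},\qquad|\theta|=1,\quad\ell\in[r].$$

Since $rs=n$, choosing pilot $\ell$ and multiplying the CIR by $\theta$ multiplies a user's signature by this $U$.

For $\mathbf v\in\mathbb C^{\mathcal B}$ and $a\in[r]$, let $\mathbf v_a$ be the part of $\mathbf v$ supported on the class $p\equiv a\pmod r$. For uniform $U\in\mathcal G$,

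$$\mathbf R_{\mathbf v}:=\mathbb E\,U\mathbf v\mathbf v^*U^*=\sum_a\mathbf v_a\mathbf v_a^*,$$

and this matrix commutes with $\mathcal G$.

Given $\mathbf v,\mathbf w\in\mathbb C^{\mathcal B}$, an integer $J\ge1$ and $\nu_1>0$, a *layer* is a random vector

$$Y=\mathbf z+\sum_{0\le k<J}d_kU_k\mathbf v+\sum_{J\le k<2J}d_kU_k\mathbf w ,$$

where $\mathbf z\sim\mathcal{CN}(0,\nu_1\mathbf I)$, the $U_k$ are uniform on $\mathcal G$, and all variables are independent. Put

$$\Psi=\log\frac{\det(\nu_1\mathbf I+J\mathbf R_{\mathbf v}+J\mathbf R_{\mathbf w})}{\det(\nu_1\mathbf I+J\mathbf R_{\mathbf v})},\qquad\delta=\frac1J\Big(\Psi+\frac{131\|\mathbf v\|_1^2}{\nu_1}\Big).$$

**Lemma 11.** *Let $f$ be the conditional density of a layer given $\mathcal U=(U_k)$. For every $U\in\mathcal G$,*
$$\mathbb E\,\Delta(S_{U\mathbf w}f,f)\le64\,\delta .$$

*Proof.* Append one more summand $d_{2J}U_{2J}\mathbf w$. Let $Y_k$ be $\mathbf z$ plus the first $k$ summands, so that $Y_{2J}=Y$. With $h$ denoting differential entropy, put

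$$h_k=h(Y_k\mid\mathcal U),\qquad\mathcal I_k=h_{k+1}-h_k=I(d_k;Y_{k+1}\mid\mathcal U).$$

*Step 1: The first $J$ users produce almost Gaussian entropy.* For $x\ge0$, let $\boldsymbol\Sigma_x=\nu_1\mathbf I+x\mathbf R_{\mathbf v}$ and

$$\rho_x=\mathbf v^*\boldsymbol\Sigma_x^{-1}\mathbf v=\sum_a\frac{\|\mathbf v_a\|^2}{\nu_1+x\|\mathbf v_a\|^2}=\frac{d}{dx}\log\det\boldsymbol\Sigma_x .$$

We claim that $\mathcal I_k\ge\rho_k-130\rho_k^2$ for $k<J$. This is trivial unless $0<\rho_k\le1$. In that case, write

$$\rho_k^{-1/2}\,\mathbf v^*\boldsymbol\Sigma_k^{-1}U_k^*Y_{k+1}=\sqrt{\rho_k}\,d_k+W .$$

The matrices $d_lU_k^*U_l$, $l<k$, are independent and uniform on $\mathcal G$. So $W$ is a sum of independent circularly symmetric terms, is independent of $d_k$, and has variance one. One term is Gaussian. The others have modulus at most $\sqrt{\rho_k}$, because $|\mathbf v^*\boldsymbol\Sigma_k^{-1}U\mathbf v|\le\rho_k$ for $U\in\mathcal G$. Hence $\mathbb E|W|^4\le2+\rho_k\le3$. As $d_k$ is independent of $\mathcal U$, data processing and Lemma 10 give the claim.

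The function $\rho_x$ is nonincreasing. Minkowski's inequality therefore gives

$$\sum_{k\ge1}\rho_k^2\le\int_0^\infty\rho_x^2\,dx\le\Big(\sum_a\frac{\|\mathbf v_a\|}{\sqrt{\nu_1}}\Big)^2\le\frac{\|\mathbf v\|_1^2}{\nu_1}.$$

We also have $\mathcal I_0\ge0$, $\rho_0\le\|\mathbf v\|_1^2/\nu_1$ and $\sum_{k<J}\rho_k\ge\int_0^J\rho_x\,dx$. Summing the increments from $h_0=\log\det(\pi e\boldsymbol\Sigma_0)$ yields

$$h_J\ge\log\det(\pi e\boldsymbol\Sigma_J)-131\|\mathbf v\|_1^2/\nu_1 .$$

*Step 2: A further user adds little entropy.* The Gaussian maximizes entropy for a given covariance, so $h_{2J}\le\log\det(\pi e(\boldsymbol\Sigma_J+J\mathbf R_{\mathbf w}))$. By data processing, $\mathcal I_k$ is nonincreasing for $k\ge J$. Therefore

$$\mathcal I_{2J}\le(h_{2J}-h_J)/J\le\delta .$$

*Step 3: From information to shifts.* For $\zeta\in\mathbb C$, put $\eta(\zeta)=(\mathbb EH^2(S_{\zeta\mathbf w}f,f))^{1/2}$. For fixed $U\in\mathcal G$, the random densities $f\circ U$ and $f$ have the same law. So $\eta$ is unchanged when $\mathbf w$ is replaced by $U\mathbf w$. In particular, it depends only on $|\zeta|$. It is also subadditive, by the triangle inequality and the translation invariance of $H$.

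The information $\mathcal I_{2J}$ is the mean relative entropy of $S_{dU_{2J}\mathbf w}f$ with respect to its average over $d$. Using $H^2\le D$ and the triangle inequality through that average, we get $\mathbb E\,\eta(d-d')^2\le4\delta$.

By symmetry, $|d-d'|\ge\sqrt2$ with probability at least $1/2$. Hence $\eta(R)^2\le8\delta$ for some $R\ge\sqrt2$. The number $1$ is a sum of two complex numbers of modulus $R$, so $\eta(1)^2\le32\delta$. The lemma follows from $\Delta\le2H^2$. ∎

### B. Proof of Theorem 3

In this proof, implicit constants depend only on $\nu_0$.

*Step 1: The channels.* Let $k_0=\lceil k_s/3\rceil$ and

$$\chi(p)=\frac1{k_0}\sum_{q\in[k_0]}\omega^{-pq},\qquad\phi=|\chi|^2 .$$

Then $0\le\phi\le1$, and $\phi$ has mean $1/k_0$ over $[n]$.

For $j\in\{2,3\}$, the function $\chi^j$ is the transform of a probability vector supported in $[k_s]$ with entries at most $1/k_0$. Normalize this vector to a CIR $\mathbf h^{(j)}$ of unit norm. Its transform is $\kappa_j\chi^j$, where $k_0\le\kappa_j^2\le k_s\le3k_0$.

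Give $\lceil u/2\rceil$ *narrow* users the CIR $\theta_k\mathbf h^{(3)}$, and give the remaining *wide* users $\theta_k\mathbf h^{(2)}$. The $\theta_k$ are independent uniform phases. The narrow users concentrate on a fraction of order $1/k_s$ of the band, and the wide users cover their sidelobes. A reliable detector remains reliable for these random CIRs.

In a slot with sub-carriers $\mathcal B$, the wide and narrow signatures are $U_k\mathbf v$ and $U_k\mathbf w$, respectively. The $U_k$ are independent and uniform on $\mathcal G$, and

$$v(p)=\frac{\kappa_2\chi(p)^2}{\sqrt m},\qquad w(p)=\frac{\kappa_3\chi(p)^3}{\sqrt m}.$$

*Step 2: Reduction to one slot.* Let $\mathcal E$ be the error event, and let $K$ be the number of narrow users in our sub-channel. Then $\mathbb EK\ge1$, so $\mathbb EK^2\le2(\mathbb EK)^2$. The average over narrow users $k$ of $\mathbb P(\mathcal E\mid k\text{ picks our sub-channel})$ equals

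$$\frac{\mathbb E[K\mathbf 1_{\mathcal E}]}{\mathbb EK}\le\sqrt{2\epsilon}\le\frac15 .$$

Fix a narrow user $\star$ for which this conditional probability is at most $1/5$. Let $P_1$ be the law of the experiment given that $\star$ picks our sub-channel. Let $P_0$ be the same law with the CIR of $\star$ set to zero.

Let $\mathcal S'$ be the set of pilots occupied by the other users, and consider the event

$$E=\{\ell_\star\notin\mathcal S',\ \hat{\mathcal S}=\mathcal S'\cup\{\ell_\star\}\}.$$

We have $P_1(E)\ge1-\frac15-\frac{\alpha m}r\ge\frac12$. Under $P_0$, the event $E$ forces an error, and $\ell_\star$ is uniform and independent of $(\hat{\mathcal S},\mathcal S')$. Hence $P_0(E)\le\epsilon/r$. Data processing gives

$$D(P_1\|P_0)\ge\tfrac12\log(r/\epsilon)-\log2 ,$$

where the divergence is between the joint laws of the observations, patterns, choices and phases.

The patterns, choices and phases have the same law under $P_0$ and $P_1$. Given them, all slots and sub-channels are independent, and only our sub-channel differs. Slot $0$ contributes $\mathbb E\|\mathbf w\|^2/\nu=1/\nu$. All data slots contribute the same expected divergence $\mathcal D$, for either pattern, because each $\mathcal B^i$ is uniform. Thus

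$$\tfrac12\log(r/\epsilon)-\log2\le1/\nu+t\,\mathcal D .$$

It remains to prove that

$$\mathcal D\lesssim(1+\Lambda+\nu)^{-2}.\tag{6}$$

The symbol of $\star$ has a symmetric law. By convexity, we may reveal it up to sign. The user then changes the conditional density $f$ of the observation into $\tilde f$, with $\mathbf x=U\mathbf w$ for some $U\in\mathcal G$ independent of the other users.

*Step 3: The noise bound.* Put $X=\frac{k_0}m\sum_{p\in\mathcal B}\phi(p)$. Its summands lie in $[0,1]$, since $m\ge k_s$, and $\mathbb EX=1$. By (A4), $\mathbb Ee^X\le e^{e-1}$. So each moment of $X$ is bounded by an absolute constant. Moreover,

$$\|\mathbf w\|^2\le3X,\qquad\|\mathbf v\|_1^2\le\frac{3m}{k_0}X^2.\tag{7}$$

Now (4) gives $\mathcal D\lesssim\nu^{-2}$. Since $\nu\ge\nu_0$, (6) follows once we show that $\mathcal D\lesssim\Lambda^{-2}$ for $\Lambda\ge24$.

*Step 4: The interference bound.* Let $\Lambda\ge24$, and note that $\alpha m\ge\Lambda$. Put $J=\lfloor\alpha m/24\rfloor\ge\alpha m/48$ and $\nu_1=\nu_0/3$.

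Apart from $\star$, the number of users of each type in our sub-channel is binomial with mean at least $\alpha m/2-1\ge\alpha m/4\ge6J$. By Chernoff's bound, both numbers are at least $3J$, except with probability $2e^{-\alpha m/32}\lesssim\Lambda^{-2}$. This exceptional event is independent of $\mathcal B$, so by (4) it contributes $O(\Lambda^{-2})$ to $\mathcal D$.

Otherwise, delete the surplus users and the surplus noise, which can only increase the divergence. Given $\mathcal B$, what remains is a sum of three independent layers. Apply Lemma 9, bounding $Q$ by (4) and (7). The $\Delta_j$ are independent, and $\mathbb E\Delta_j\le64\delta$ by Lemma 11. With Jensen's inequality, we obtain

$$\mathcal D\lesssim\Lambda^{-2}+\mathbb E_{\mathcal B}\big[(1+X)\,\delta^2\big].\tag{8}$$

*Step 5: Averaging over the pattern.* The determinants split over the residue classes, so

$$\Psi=\sum_a\log\big(1+J\,\mathbf w_a^*(\nu_1\mathbf I+J\mathbf v_a\mathbf v_a^*)^{-1}\mathbf w_a\big).$$

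A class meeting $\mathcal B$ in a single point $p$ contributes at most $|w(p)/v(p)|^2\le3\phi(p)$, and contributes zero if $\phi(p)=0$.

Let $\mathcal B'\subseteq\mathcal B$ be the set of points that share their class with another point of $\mathcal B$. We have $J|w(p)|^2\le\Lambda\phi(p)^3$ and $\log(1+x)\le3x^{1/3}$. The remaining classes therefore contribute at most

$$\sum_{p\in\mathcal B'}\log\Big(1+\frac{J|w(p)|^2}{\nu_1}\Big)\le3\Big(\frac\Lambda{\nu_1}\Big)^{1/3}\sum_{p\in\mathcal B'}\phi(p).$$

Put $X'=\frac{k_0}m\sum_{p\in\mathcal B'}\phi(p)$, so that $X'\le X$. Since $m/(k_0J)\lesssim1/\Lambda$, these bounds and (7) give

$$\delta\lesssim\Lambda^{-1}\big(X+X^2+\Lambda^{1/3}X'\big).$$

Given $p\in\mathcal B$, the probability that $p\in\mathcal B'$ is at most $(s-1)(m-1)/(n-1)\le m/r\le1/\Lambda$. Hence $\mathbb EX'\le1/\Lambda$. By Hölder's inequality,

$$\mathbb E[(1+X)X'^2]\le\mathbb E[X'^{2/3}(1+X)^{7/3}]\le(\mathbb EX')^{2/3}\big(\mathbb E(1+X)^7\big)^{1/3}\lesssim\Lambda^{-2/3}.$$

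It follows that $\mathbb E[(1+X)\delta^2]\lesssim\Lambda^{-2}$. With (8), this proves (6) and the theorem. ∎

## VI. Conclusion

In the overloaded regime of Corollary 4, random sub-channeling needs order $(k_su/n)^2\log(n/\epsilon)$ time-slots. Energy detection attains this order, and receivers that exploit the modulation alphabet cannot improve it. Hopping is unnecessary once the sub-channels are wide enough.

The converse concerns worst-case channels and this particular scheme, in which every user sends a fresh symbol in every slot. Signalling designed for identification can have a length almost linear in the number of users [10]. We have not treated data recovery or optimized constants. Three questions remain open: the dependence on the noise as $\nu\to0$, the exact order for long channels when $\sigma^2\gg u$, and whether the width condition in Theorem 2(b) is necessary.

## Appendix

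### A. Measure concentration inequalities

Let $\eta_p$ be independent centered real variables with $|\eta_p|\le1$ and $\mathbb E\eta_p^2\le\lambda$. Let $x\ge1$, and let $C$ denote absolute constants.

**(A1)** (Bernstein [11, Sec. 2.8].) For a real vector $\mathbf a$, with probability at least $1-2e^{-x}$,
$$\Big|\sum_pa_p\eta_p\Big|\le C\big(\sqrt{\lambda x}\,\|\mathbf a\|_2+x\|\mathbf a\|_\infty\big).$$

**(A2)** (Bernstein [11, Sec. 2.8].) Let $Z_1,\dots,Z_t$ be independent with $\|Z_i\|_{\psi_1}\le\kappa$. For $0<\xi\le\kappa$, their average deviates from its mean by more than $\xi$ with probability at most $2\exp(-t\xi^2/(C\kappa^2))$.

**(A3)** ([12, Thm. 3.3], with the decoupling of [13].) Let $\mathbf M$ be real and symmetric with zero diagonal. With probability at least $1-Ce^{-x}$,
$$|\boldsymbol\eta^{\mathsf T}\mathbf M\boldsymbol\eta|\le C\Big(\lambda\|\mathbf M\|_F\,x^{1/2}+\lambda\|\mathbf M\|\,x+\sqrt\lambda\max_p\|\mathbf M_{p\cdot}\|_2\,x^{3/2}+\max_{p,p'}|M_{pp'}|\,x^2\Big).$$

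**(A4)** ([14, Thm. 4].) The expectation of a continuous convex function of a sample sum is no larger for sampling without replacement than for sampling with replacement.

### B. Proof of Lemma 6

Extend (1) to all $p\in[n]$ with independent noise, so that $f$ is independent of $\mathcal B$. For $p\ne p'$, we have $\mathbb Ef(p)\overline{f(p')}=M_{pp'}$, where

$$M_{pp'}=\sum_k\hat g_k(p)\overline{\hat a(p)}\;\overline{\hat g_k(p')}\hat a(p'),\qquad p,p'\in[n].\tag{9}$$

Put $\Gamma_{\mathbf a}=\operatorname{tr}\mathbf M/n$. By Parseval's identity, $\sum_{p,p'}M_{pp'}=n^2\gamma_{\mathbf a}$, and both $\gamma_{\mathbf a}$ and $\Gamma_{\mathbf a}$ lie in $[0,\|\mathbf a\|_1^2\Gamma]$. Hence $\mathbb ET_{\mathbf a}=(n\gamma_{\mathbf a}-\Gamma_{\mathbf a})/(n-1)$, which gives the first claim.

For the second claim, first fix $f$. Let $\bar f$ be its mean over $[n]$, and put

$$f_0=f-\bar f,\qquad V=\frac1n\sum_p|f_0(p)|^2,\qquad\kappa(p,p')=\operatorname{Re}\big(f_0(p)\overline{f_0(p')}\big).$$

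With $Z=\sum_{p\ne p'\in\mathcal B}\kappa(p,p')$, we have

$$|T_{\mathbf a}|\le|\bar f|^2+2|\bar f|\,\Big|\frac1m\sum_{p\in\mathcal B}f_0(p)\Big|+\frac{|Z|}{m(m-1)}.$$

The sample mean of $f_0$ has second moment at most $V/m$.

To treat $Z$, let $\pi_j$ be the probability that $j$ given points lie in $\mathcal B$, with $\pi_j=0$ for $j>m$. Put $F=\sum_{p\ne p'}\kappa(p,p')^2$ and $F'=\sum_p|f_0(p)|^4$, with sums over $[n]$. Then $F+F'\le(nV)^2$.

Since $\sum_{p'\ne p}\kappa(p,p')=-|f_0(p)|^2$, the sum of $\kappa(p,p')\kappa(p,p'')$ over distinct triples is $F'-F$. Likewise, $\sum_{p\ne p'}\kappa(p,p')=-nV$. Sorting the terms of $Z^2$ by their number of distinct indices gives

$$\mathbb E_{\mathcal B}Z^2=2(\pi_2-\pi_4)F+4(\pi_3-\pi_4)(F'-F)+\pi_4(nV)^2\le4\pi_2(nV)^2 ,$$

where we used $\pi_2\ge\pi_3\ge\pi_4$. Thus $Z/(m(m-1))$ has $L^2$ norm at most $4V/m$, and

$$(\mathbb E_{\mathcal B}T_{\mathbf a}^2)^{1/2}\le2|\bar f|^2+\frac{5V}m\le2|\bar f|^2+\frac5{mn}\sum_p|f(p)|^2 .$$

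Any linear combination $\xi$ of the data and the noise obeys $\mathbb E|\xi|^4\le3(\mathbb E|\xi|^2)^2$. Moreover, $\mathbb E|\bar f|^2=\gamma_{\mathbf a}+m\nu/n$ and $\frac1n\sum_p\mathbb E|f(p)|^2=\Gamma_{\mathbf a}+m\nu$. Minkowski's inequality now gives

$$(\mathbb ET_{\mathbf a}^2)^{1/2}\le\sqrt3\,\big(2\gamma_{\mathbf a}+5\Gamma_{\mathbf a}/m+7\nu\big),$$

which proves the claim. ∎

### C. Proof of Lemma 7

Let $\mathbf M$ be the positive semidefinite matrix (9) for the $q$-th standard basis vector. Then

$$m(m-1)\tau_q=\sum_{p\ne p'\in\mathcal B}M_{pp'},\qquad\mathbb E[\|\mathbf b\|^2\mid\mathcal B]=\frac1m\sum_{p\in\mathcal B}M_{pp}+m\nu .$$

The nonzero eigenvalues of $\mathbf M$ are $n$ times those of the Gram matrix of the $\mathbf g_k$. That Gram matrix is block diagonal, with one block of trace at most $5x$ for each pilot. Also $|\hat g_k(p)|^2\le k_s\|\mathbf g_k\|^2$. Hence

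$$\|\mathbf M\|\le5nx,\qquad\operatorname{tr}\mathbf M=n\Gamma,\qquad|M_{pp'}|\le k_s\Gamma,\qquad\mathbf 1^{\mathsf T}\mathbf M\mathbf 1=n^2\gamma_q .$$

Positive semidefiniteness then yields

$$\|\mathbf M\|_F^2\le5n^2x\Gamma,\quad\|\mathbf M_{p\cdot}\|_2^2\le5nxk_s\Gamma,\quad\|\mathbf M\mathbf 1\|_2^2\le5n^3x\gamma_q,\quad\|\mathbf M\mathbf 1\|_\infty^2\le n^2k_s\Gamma\gamma_q .$$

First let $\mathcal B$ contain each $p$ independently with probability $\lambda=m/n$, and put $\eta_p=\mathbf 1_{\mathcal B}(p)-\lambda$. Then

$$\sum_{p\ne p'\in\mathcal B}M_{pp'}=m^2\Big(\gamma_q-\frac\Gamma n\Big)-2\lambda\sum_p\eta_pM_{pp}+2\lambda\sum_p\eta_p\operatorname{Re}(\mathbf M\mathbf 1)_p+\sum_{p\ne p'}\eta_p\eta_{p'}\operatorname{Re}M_{pp'} .$$

We bound the three random terms, using $x^2/m\le y$ and $k_s\Gamma x^2/m^2\le8y$.

By Chernoff's bound, $\sum_{p\in\mathcal B}M_{pp}\le2m\Gamma$, except with probability $e^{-m/(3k_s)}\le e^{-x}$. This gives the second claim of the lemma. It also bounds the modulus of the first random term by $2m^2\Gamma/n$.

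By (A1), the modulus of the second random term, divided by $m^2$, is at most a constant times

$$\sqrt{\gamma_q}\,\Big(\frac x{\sqrt m}+\frac{x\sqrt{k_s\Gamma}}m\Big)\lesssim\sqrt{\gamma_qy}\le\sqrt{k_sy}\,\Big(\gamma_q+\frac1{k_s}\Big).$$

Removing the diagonal of $\mathbf M$ and taking real parts increases none of the norms in (A3). So the modulus of the third random term, divided by $m^2$, is at most a constant times

$$\frac{x\sqrt\Gamma}m+\frac{x^2}m+\frac{x^2\sqrt{k_s\Gamma}}{m^{3/2}}+\frac{x^2k_s\Gamma}{m^2}\lesssim\sqrt{\frac y{k_s}}+y\lesssim\frac{\sqrt{k_sy}}{k_s}.$$

These bounds hold together with probability at least $1-Ce^{-x}$.

Conditioned on $|\mathcal B|=m$, the set $\mathcal B$ is uniform. The value $m$ is a mode of $|\mathcal B|$, and $\mathbb P(|\mathcal B|\le2m)\ge1/2$ by Markov's inequality. Hence $\mathbb P(|\mathcal B|=m)\ge1/(4m+2)$, and conditioning multiplies the failure probability by at most $4m+2$. ∎

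### D. Proof of Lemma 10

Let $Z=\sqrt\rho\,d+W$ and $\xi=2\sqrt\rho\operatorname{Re}(\overline{d'}Z)$. The Donsker–Varadhan inequality, applied conditionally on $Z$, gives

$$I(d;Z)\ge2\sqrt\rho\,\mathbb E\operatorname{Re}(\bar dZ)-\mathbb E\log\mathbb E[e^\xi\mid Z]=2\rho-\mathbb E\log\mathbb E[\cosh\xi\mid Z],$$

where we used the symmetry of $d'$.

Put $B=2\sqrt\rho\,|Z|$, so that $|\xi|\le B$. Then

$$\log\mathbb E[\cosh\xi\mid Z]\le\tfrac12\mathbb E[\xi^2\mid Z]+B^4 .$$

For $B\le1$, this follows from $\cosh\xi\le1+\xi^2/2+\xi^4$. For $B>1$, the left side is at most $B\le B^4$.

By circular symmetry, $\frac12\mathbb E\xi^2\le\rho+2\rho^2$ and $\mathbb E|Z|^4=\rho^2+4\rho+\mathbb E|W|^4\le8$. Hence $\mathbb EB^4\le128\rho^2$, and $I(d;Z)\ge\rho-130\rho^2$. ∎
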